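\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fol}{Fol}
\newcommand{\cont}{\mathbin{\lrcorner}}
\newcommand{\extp}{{\textstyle \bigwedge}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pn}{{\mathbb{P}^{n}}}
\newcommand{\tpn}{{\rm T}{\mathbb{P}^{n}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
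\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\tF}{{\rm T}_\mathscr{F}}
\newcommand{\tG}{{\rm T}_\mathscr{G}}
\newcommand{\nF}{{\rm N}_\mathscr{F}}
\newcommand{\rad}{{\rm rad}}

\title[The second Chern class in arbitrary codimension]{The second Chern class and the structure of foliations of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sF$ be a degree-$d$ foliation on the projective space, of any codimension and with any singularities. We show that $0\leq c_2(\tF(-1))\leq d^2$, and we give a structure theorem for the upper third of this range: there, $\sF$ lies in a foliation of smaller degree with one or two more dimensions. In the upper quarter, $\sF$ is obtained from such a foliation by quadratures. It follows that primitive foliations of codimension at most two satisfy an optimal Bogomolov inequality, with no semistability hypothesis. This inequality fails in every higher codimension. We apply these results to the degree of the singular scheme and to the irreducible components of the spaces of foliations.
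\end{abstract}

\maketitle

\section{Introduction}
A foliation $\sF$ of dimension $r\geq 1$ and codimension $q=n-r\geq 1$ on the complex projective space $\pn$ consists of an exact sequence
\[
0 \lra \tF \lra \tpn \lra \nF \lra 0
\]
in which $\nF$ is torsion-free of rank $q$ and $\tF$ is closed under the Lie bracket. Its \emph{singular scheme} $Z$ is the zero scheme of the induced twisted $q$-form. We identify Chern classes with integers. The \emph{degree} of $\sF$ is $d=-c_1(\tF(-1))$, and the next numerical invariant is
\[
\gamma(\sF) := c_2(\tF(-1)) = c_2(\tF)+(r-1)d-\tbinom{r}{2}.
\]

Since the work of Baum and Bott \cite{BB}, integrability has been known to restrict Chern classes. For $q=1$ one has $\gamma(\sF)=d^2+d+1-\deg Z$, where $\deg Z$ is the degree of the codimension-two part of $Z$. This number is central to the study of low-degree distributions in \cite{CCJ,GJM}. Improving on Fassarella \cite{Fassarella}, Muniz \cite{Muniz} proved that $0\leq \gamma(\sF)\leq d^2$ when $q=1$, and that only rational foliations of type $(1,d+1)$ reach the upper bound. His proof rests on a local inequality whose analogue in higher codimension is left open there. Two problems remain: to treat $q\geq 2$, and to understand what $\gamma(\sF)$ says about $\sF$ when it is not extremal. We address both.

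We say that $\sF$ is \emph{contained} in a foliation $\sG$ if $\tF\subset\tG$. Here we allow $\tG=\tpn$; in that case we write $\sG=\pn$, and $\deg\sG=-1$. Let $\omega$ be a rational $q$-form defining $\sF$. A \emph{multiplier along $\sG$} is a rational $1$-form $\alpha$ such that
\[
d\omega=\alpha\wedge\omega \quad\text{and}\quad d\alpha \text{ vanishes on the leaves of } \sG .
\]
Its existence does not depend on the choice of $\omega$. If $\dim \sG=r+1$, a multiplier makes $\sF$ transversely affine on the general leaf of $\sG$, where it is then integrated by two quadratures; see Remark \ref{rem:quadratures}. Our main result is the following.

\begin{MainTheorem}\label{thm:A}
Let $\sF$ be a degree-$d$ foliation of dimension $r$ on $\pn$.
\begin{enumerate}
\item If $\gamma(\sF)>\frac34 d^2$, then $\sF$ is contained in a foliation $\sG$ of dimension $r+1$ and degree less than $d/2$, and $\sF$ has a multiplier along $\sG$.
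\item If $\gamma(\sF)>\frac23 d^2$, then either $\sF$ is contained in a foliation of dimension $r+1$ and degree less than $2d/3$, or $\sF$ is contained in a foliation $\sG$ of dimension $r+2$ and degree less than $d/3$ and has a multiplier along $\sG$.
\end{enumerate}
\end{MainTheorem}

For example, a codimension-two foliation need not be contained in one of codimension one, see \cite{CLN}. If $\gamma(\sF)>\frac23d^2$, then either it is, or it has an invariant hypersurface of degree less than $d/3+1$ (Corollary \ref{cor:codim2}).

We call $\sF$ \emph{primitive} if it is contained in no foliation $\sG$ with $r<\dim\sG<n$, and it has no multiplier along $\pn$. For $q=1$, this means that $\sF$ is not transversely affine. Every foliation comes with a natural extension $E$ of $\nF(-1)$ by $\OO(-1)$, and the Bogomolov inequality for $E$ reads
\begin{equation}\label{eq:bog-intro}
\gamma(\sF)\leq \frac{q+2}{2q+2}\,d^2 .
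\end{equation}
We determine the codimensions in which primitivity can replace the semistability of $E$.

\begin{MainTheorem}\label{thm:B}
Let $\beta_q$ be the supremum of $\gamma(\sF)/d^2$ over all primitive foliations of codimension $q$ and degree $d>0$ on projective spaces. Then
\[
\beta_1=\frac34,\qquad \beta_2=\frac23,\qquad\text{and}\qquad \frac{31}{49}\leq\beta_q\leq\frac23\quad\text{for } q\geq3 .
\]
In particular, \eqref{eq:bog-intro} holds for all primitive foliations of codimension $q$ if and only if $q\leq 2$.
\end{MainTheorem}

We do not determine the exact value of $\beta_q$ for $q\geq 3$.

Next we extend Muniz's theorem to every codimension, and we show that its extremal case persists over an interval of values of $\gamma$. A foliation is \emph{rational of type} $(a_0,\dots,a_q)$ if it is defined by the contraction of $dF_0\wedge\dots\wedge dF_q$ with the radial vector field, for homogeneous polynomials $F_i$ of degree $a_i$.

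\begin{MainTheorem}\label{thm:C}
Let $\sF$ be a degree-$d$ foliation of codimension $q$ on $\pn$. Then $0\leq\gamma(\sF)\leq d^2$. Moreover:
\begin{enumerate}
\item if $\gamma(\sF)=d^2$ or $\gamma(\sF)>d^2-d+1$, then $\sF$ is rational of type $(1,\dots,1,d+1)$;
\item if $\gamma(\sF)=0$ or $\gamma(\sF)<d-1$, then $\sF$ is a linear pull-back of a foliation by curves on $\PP^{q+1}$;
\item if $\codim Z\geq q+1$, then the degree of the codimension-$(q+1)$ part of $Z$ satisfies
\[
\deg Z\geq d^2+d+1-\gamma(\sF)\geq d+1 .
\]
\end{enumerate}
\end{MainTheorem}

Thus, under the hypothesis of (3), $\deg Z<2d$ forces $\sF$ to be rational of type $(1,\dots,1,d+1)$, and a primitive foliation with $q\geq2$ has $\deg Z\geq \frac13d^2+d+1$.

The hypotheses of Theorem \ref{thm:A} are preserved by small deformations. This has consequences for the space $\Fol_q(n,d)$ of codimension-$q$ foliations of degree $d$ on $\pn$. For $q\geq2$, irreducible components of this space have been obtained from rational maps, split tangent sheaves and pull-backs, among other constructions \cite{CPV,CP,CSLN}. We show that every component produces components in the next codimension.

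\begin{MainTheorem}\label{thm:D}
Let $2\leq q\leq n-2$, and let $\mathcal C$ be an irreducible component of $\Fol_{q-1}(n,k)$. For every $d\gg0$ there are an irreducible component $\mathcal D$ of $\Fol_q(n,d)$ and a dominant rational map $\mathcal D\dashrightarrow\mathcal C$ that sends a general $\sF\in\mathcal D$ to a foliation containing it.
\end{MainTheorem}

The proof of Theorem \ref{thm:A} starts as in Reider's method \cite{Reider}: when $\gamma(\sF)$ is large, $E$ is unstable. We must show that a destabilizing subsheaf is preserved by the Bott connection. In codimension one, a rank-two bundle was attached to Kupka components in \cite{CS}. The closest result we know is due to Fazoli \cite[\S5]{Fazoli}. For codimension-one foliations with no global foliated $1$-forms, he deduces a transversely affine structure from the instability of a sheaf of transverse jets. Without a hypothesis of this kind, the usual comparison of slopes \cite{Miyaoka} does not give invariance. We use instead that $E$ is globally generated. A failure of invariance yields a negative quotient of $\tF(-1)$, and we prove that such a quotient lowers $\gamma(\sF)$ by at least the amount that instability had gained.

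Section \ref{sec:Prelim} introduces the sheaf $E$ and establishes the numerical lemmas. Section \ref{sec:Main} contains the proofs of the four theorems.

\section{Preliminaries}\label{sec:Prelim}
Write $V=\CC^{n+1}$ and $\OO=\OO_{\pn}$, and let $\rad$ be the radial vector field on $V$. We fix a foliation $\sF$ of dimension $r$, codimension $q$ and degree $d$. It is defined by a decomposable and integrable $q$-form $\omega$ on $V$ with $\rad\cont\omega=0$, whose coefficients are homogeneous of degree $d+1$ and have no common factor. We will often use that a morphism to a reflexive sheaf only needs to be defined outside a set of codimension two.

\subsection{The foliation on the affine cone}
Local sections of $V\otimes\OO(1)$ are the vector fields on $V$ that commute with $\rad$, and the Euler map $V\otimes\OO(1)\to\tpn$ preserves brackets. Let $S$ and $E$ be the kernel and the image of
\[
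V\otimes\OO\lra \extp^qV^\vee\otimes\OO(d),\qquad v\longmapsto v\cont d\omega .
\]
Then $S$ is reflexive, $E$ is torsion-free and globally generated, and
\begin{equation}\label{eq:main-seq}
0\lra S\lra V\otimes\OO\lra E\lra 0
\end{equation}
is exact. Since $d\omega$ is closed, $S(1)$ is involutive.

\begin{lemma}\label{lem:lift}
The Euler map induces an isomorphism $S\cong\tF(-1)$. Hence there is an exact sequence $0\to\OO(-1)\to E\to\nF(-1)\to0$, and
\[
\rk E=q+1,\qquad c_1(E)=d,\qquad c_2(E)=d^2-\gamma(\sF).
\]
\end{lemma}

\begin{proof}
Near a general point of $V$ we can write $\omega=g\,df_1\wedge\dots\wedge df_q$. So $d\omega$ is decomposable there, and therefore everywhere. Moreover, $\rad\cont d\omega=(d+q+1)\omega$. At a point where $\omega\neq0$, it follows that $d\omega\neq0$ and that $\ker\omega=\ker d\omega\oplus\CC\cdot\rad$. Thus $S\to\tF(-1)$ is an isomorphism outside $Z$. Both sheaves are reflexive, so it is an isomorphism. The rest follows from \eqref{eq:main-seq} and the Euler sequence.
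\end{proof}

The Lie bracket induces the \emph{Bott connection} $\nabla$, a flat partial connection on $E(1)$ along $S(1)$. A saturated subsheaf $A\subset E$ is \emph{invariant} if $\nabla$ preserves $A(1)$. The obstruction is the $\OO$-linear map $S(1)\otimes A\to E/A$ induced by $\nabla$. Composing it with a fixed inclusion $S\subset S(1)$, we get a morphism
\[
\theta_A\colon S\otimes A\lra E/A ,
\]
which vanishes if and only if $A$ is invariant.

\begin{lemma}\label{lem:invariant}
Let $A\subsetneq E$ be an invariant term of the Harder--Narasimhan filtration of $E$, of rank $j\in\{1,2\}$, and assume that $k=c_1(E/A)<d$. Let $D\subset V\otimes\OO$ be the preimage of $A$. Then $D(1)$ is involutive, and its image in $\tpn$ generically spans a foliation $\sG$ of degree at most $k$ containing $\sF$. Moreover, either
\begin{enumerate}
\item $\dim\sG=r+j$ and $\sF$ has a multiplier along $\sG$; or
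\item $j=2$ and $\dim\sG=r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance, the bracket of $D(1)$ induces an $\OO$-linear map $\extp^2(A(1))\to(E/A)(1)$. It is zero if $j=1$. If $j=2$, the source has rank one, and its degree exceeds every slope of the target because the slopes of $E$ are nonnegative. So the map is zero again. Hence $D(1)$ is involutive, and the saturation of its image in $\tpn$ is the tangent sheaf of a foliation $\sG$ containing $\sF$.

Suppose that $\rad$ is a section of $D(1)$. Then $\tG(-1)=D/\OO(-1)$, so $\sG$ has dimension $r+j-1$ and degree $k-1$. As $k-1\neq d$, we have $\sG\neq\sF$, and so $j=2$.

Otherwise $D$ injects into $\tG(-1)$, so $\sG$ has dimension $r+j$ and degree at most $k$. Choose a homogeneous rational $1$-form $\alpha$ on $V$ with
\[
\alpha|_D=0\qquad\text{and}\qquad \alpha(\rad)=d+q+1 .
\]
The $(q+1)$-forms $d\omega$ and $\alpha\wedge\omega$ are annihilated by $S$, so they are proportional. Their contractions with $\rad$ agree and are nonzero, so $d\omega=\alpha\wedge\omega$. For sections $u,v$ of $D(1)$ we have $[u,v]\in D(1)$ and $[\rad,u]=0$. Therefore $d\alpha(u,v)=d\alpha(\rad,u)=0$. Restricting $\omega$ and $\alpha$ to a general affine hyperplane of $V$, we obtain a multiplier along $\sG$.
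\end{proof}

\begin{remark}\label{rem:quadratures}
Let $\alpha$ be a multiplier along $\sG$ for a rational form $\omega'\wedge\xi$ defining $\sF$, where $\omega'$ defines $\sG$. By integrability, $d\omega'=\alpha'\wedge\omega'$ for a rational $1$-form $\alpha'$, which is closed on the leaves of $\sG$. On a general leaf we get $d\xi=(\alpha-\alpha')\wedge\xi$, so $\exp\left(\int(\alpha'-\alpha)\right)\xi$ is a closed form defining $\sF$ in that leaf. If $\dim\sG=r+1$, it is a $1$-form, and a second quadrature gives a first integral.
\end{remark}

\subsection{Slopes and Chern classes}
For a coherent sheaf $G$ on $\pn$, put
\[
\sigma(G)=2ch_2(G)=c_1(G)^2-2c_2(G).
\]
This number is additive in exact sequences, and it is nonnegative if $G$ is supported in codimension at least two. We have
\[
\sigma(G(t))=\sigma(G)+2t\,c_1(G)+t^2\rk G ,
\]
and $\sigma(G^\vee)=\sigma(G^{\vee\vee})\geq\sigma(G)$ if $G$ is torsion-free. By Lemma \ref{lem:lift},
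\begin{equation}\label{eq:sigma}
\sigma(E)=-\sigma(S)=2\gamma(\sF)-d^2 .
\end{equation}

For a torsion-free sheaf $G$, let $\mu_1(G)\geq\mu_2(G)\geq\cdots$ be the slopes of its Harder--Narasimhan factors, each repeated according to its rank. The Bogomolov inequality \cite[Theorem 7.3.1]{HL} states that $\sigma(G)\leq c_1(G)^2/\rk G$ if $G$ is $\mu$-semistable. Applying it to each factor gives, for any torsion-free $G$,
\begin{equation}\label{eq:bog}
\sigma(G)\leq\sum_i\mu_i(G)^2 .
\end{equation}

\begin{lemma}\label{lem:slopes}
Let $G$ be a torsion-free sheaf, generically generated by global sections, with $c_1(G)=e$. Then all $\mu_i(G)\geq0$, and $\sigma(G)\leq e\,\mu_1(G)\leq e^2$. If $\sigma(G)>e^2/2$, then the maximal destabilizing subsheaf has rank one, and the integer $k=e-\mu_1(G)$ satisfies
\[
0\leq k<e/2\qquad\text{and}\qquad \sigma(G)\leq(e-k)^2+k^2 .
\]
\end{lemma}

\begin{proof}
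The determinant of a torsion-free quotient of $G$ has a nonzero section, so the slopes are nonnegative. Their sum is $e$, and \eqref{eq:bog} gives the first inequalities. If $\sigma(G)>e^2/2$, then $\mu_1(G)>e/2$, so this slope occurs only once. The other slopes add up to $k$, and we apply \eqref{eq:bog} again.
\end{proof}

The next lemma lets us reduce the rank of a sheaf without decreasing $\sigma$.

\begin{lemma}\label{lem:quotient}
Let $B$ be a globally generated torsion-free sheaf, and let $B'\subset B$ be a subsheaf of rank at least $j\geq1$. Then there are a reflexive sheaf $C$ of rank $j$, with $c_1(C)=c_1(B)$ and $\sigma(C)\geq\sigma(B)$, and a morphism $B\to C$ whose restriction to $B'$ is generically surjective.
\end{lemma}

\begin{proof}
Let $s=\rk B-j$, and let $\OO^{s}\to B$ be given by general sections. On the open set where $B$ is locally free, these sections are independent outside codimension $j+1\geq2$. So the saturation of $\OO^s$ in $B$ agrees with $\OO^s$ outside codimension two, and hence everywhere. Thus $B/\OO^s$ is torsion-free, with the same $c_1$ and $\sigma$ as $B$. At a general point, $B'$ and the $s$ sections span $B$. We take $C=(B/\OO^s)^{\vee\vee}$.
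\end{proof}

\subsection{Negative quotients of the tangent sheaf}
From now on, we write $\mu_i=\mu_i(E)$. The following lemma, which improves \eqref{eq:bog} for $E$, is the key to our results.

\begin{lemma}\label{lem:key}
Let $S\to Q$ be a generically surjective morphism to a torsion-free sheaf.
\begin{enumerate}
\item If $\mu_1(Q)\leq\mu_1$, then $\sigma(E)+\sigma(Q)\leq\mu_1\,(d+c_1(Q))$.
\item If $Q=\OO(-m)$ with $m\geq0$, then $\sigma(E)+m^2\leq\sum\nu_i^2$ for some numbers $\nu_1\geq\nu_2\geq\dots\geq0$ such that
\[
\sum\nu_i=d-m,\qquad \nu_1\leq\mu_1,\qquad \nu_1+\nu_2\leq\mu_1+\mu_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Pushing out \eqref{eq:main-seq} along $S\to Q$, we get an exact sequence of torsion-free sheaves
\[
0\lra Q\lra E'\lra E\lra0
\]
and a morphism $V\otimes\OO\to E'$ with the same cokernel as $S\to Q$. So $E'$ is generically generated by global sections. Its slopes $\nu_i$ are therefore nonnegative, and they add up to $d+c_1(Q)$. By \eqref{eq:bog},
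\[
\sigma(E)+\sigma(Q)=\sigma(E')\leq\sum\nu_i^2 .
\]
Since $\nu_1\leq\max\{\mu_1,\mu_1(Q)\}$, we obtain (1).

For (2), consider a subsheaf of $E'$ of rank $s$. Its intersection with $\OO(-m)$ has nonpositive degree, and its image in $E$ has rank at most $s$. As the $\mu_i$ are nonnegative, the subsheaf has degree at most $\mu_1+\dots+\mu_s$, where we set $\mu_{q+2}=0$. Hence the vertices of the Harder--Narasimhan polygon of $E'$ lie on or below the concave polygon $s\mapsto\mu_1+\dots+\mu_s$. The whole polygon then does too.
\end{proof}

\begin{lemma}\label{lem:line}
Suppose that there is a nonzero morphism $S\to\OO(-m)$ with $m\geq0$, and that $d>0$.
\begin{enumerate}
\item If $\mu_1\leq(d+m)/2$, then $\sigma(E)\leq d^2/2$.
\item If $\mu_1\leq d/3+m$ and $\mu_1+\mu_2\leq2d/3+m$, then $\sigma(E)\leq d^2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=m/d$ and $s=\sigma(E)/d^2$, and let $\nu$ be the sequence $(\nu_i/d)$ from Lemma \ref{lem:key}(2). Its sum is $1-t$, so $s\leq(1-t)^2-t^2=1-2t$. This settles both items when $t\geq\frac13$. Assume that $t\leq\frac13$.

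Recall that a nonincreasing sequence \emph{majorizes} $\nu$ if it has the same sum, and its partial sums are at least those of $\nu$. Its sum of squares is then at least that of $\nu$, by Karamata's inequality.

In (1), $\nu$ is majorized by $\left(\frac{1+t}2,\frac{1-3t}2,0,\dots\right)$. Hence
\[
s\leq\left(\tfrac{1+t}2\right)^2+\left(\tfrac{1-3t}2\right)^2-t^2=\tfrac12-t\left(1-\tfrac32t\right)\leq\tfrac12 .
\]
In (2), suppose first that $t\leq\frac16$. Then $\nu$ is majorized by $\left(\frac13+t,\frac13,\frac13-2t,0,\dots\right)$, and
\[
s\leq\left(\tfrac13+t\right)^2+\tfrac19+\left(\tfrac13-2t\right)^2-t^2=\tfrac13+4t\left(t-\tfrac16\right)\leq\tfrac13 .
\]
If $\frac16\leq t\leq\frac13$, then $\nu$ is majorized by $\left(\frac13+t,\frac23-2t,0,\dots\right)$, and
\[
s\leq\left(\tfrac13+t\right)^2+\left(\tfrac23-2t\right)^2-t^2=\tfrac13+4\left(t-\tfrac16\right)\left(t-\tfrac13\right)\leq\tfrac13 . \qedhere
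\]
\end{proof}

\section{Main Results}\label{sec:Main}

\subsection{The structure theorem}
By \eqref{eq:sigma}, the two hypotheses in Theorem \ref{thm:A} are $\sigma(E)>d^2/2$ and $\sigma(E)>d^2/3$. Each implies $d>0$, by Lemma \ref{lem:slopes}.

\begin{theorem}\label{thm:invariant}
Let $\sF$ be a degree-$d$ foliation of codimension $q$ on $\pn$.
\begin{enumerate}
\item If $\sigma(E)>d^2/2$, then the maximal destabilizing subsheaf $L\subset E$ has rank one, is invariant, and satisfies $c_1(E/L)<d/2$.
\item If $q\geq2$ and $\sigma(E)>d^2/3$, then the Harder--Narasimhan filtration of $E$ has either an invariant term $L$ of rank one with $c_1(E/L)<2d/3$, or an invariant term $G$ of rank two with $c_1(E/G)<d/3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\sigma=\sigma(E)$ and $a=\mu_1$.

(1) By Lemma \ref{lem:slopes}, $L$ has rank one and $a>d/2$. Suppose that $\theta_L\neq0$. Lemma \ref{lem:quotient}, applied with $j=1$ to the image of $\theta_L$, gives a nonzero map $S\otimes L\to\OO(d-a)$. This is a nonzero map $S\to\OO(-m)$ with $m=2a-d>0$. Since $a=(d+m)/2$, Lemma \ref{lem:line}(1) yields $\sigma\leq d^2/2$, a contradiction.

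(2) By Lemma \ref{lem:slopes}, $a>d/3$. So the maximal destabilizing subsheaf has rank one or two.

\smallskip
\emph{Case 1: it is a sheaf $G$ of rank two.} Put $k=c_1(E/G)=d-2a$, so that $0\leq k<d/3<a$. Suppose that $\theta_G\neq0$. By Lemma \ref{lem:quotient}, we get a nonzero map
\[
S\lra Q:=G^\vee(k).
\]
The sheaf $Q$ is semistable of slope $k-a=d-3a<0$.

If this map has rank one, the double dual of its image is $\OO(-m)$ with $m\geq3a-d$. Then $\mu_1=\mu_2\leq(d+m)/3$, and Lemma \ref{lem:line}(2) gives a contradiction.

Otherwise the map is generically surjective. Since $\sigma(E/G)\leq k^2$, we have $\sigma(G)\geq\sigma-k^2$. Hence
\[
\sigma(Q)\geq\sigma(G)-4ak+2k^2\geq\sigma-4ak+k^2,\qquad d+c_1(Q)=3k .
\]
Lemma \ref{lem:key}(1) now gives
\[
2\sigma\leq7ak-k^2=\tfrac23d^2-\tfrac13(a-k)(8a-5k)\leq\tfrac23d^2 ,
\]
again a contradiction. So $G$ is invariant.

\smallskip
\emph{Case 2: it is a sheaf $L$ of rank one.} We have $c_1(E/L)=d-a<2d/3$, so we may assume that $\theta_L\neq0$.

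We first show that the image of $\theta_L$ has rank one. If not, Lemma \ref{lem:quotient} gives a generically surjective map $S\to Q:=C(-a)$, where $C$ is a generically generated sheaf of rank two with $c_1(C)=d-a$ and $\sigma(C)\geq\sigma(E/L)\geq\sigma-a^2$. Then
\[
\mu_1(Q)\leq d-2a<a,\qquad c_1(Q)=d-3a,\qquad \sigma(Q)\geq\sigma-a(2d-3a).
\]
By Lemma \ref{lem:key}(1), $\sigma\leq a(2d-3a)\leq d^2/3$, which is absurd.

So the kernel $K$ of the induced map $S\to(E/L)^{\vee\vee}(-a)$ has corank one. Write $(S/K)^{\vee\vee}=\OO(-m)$. We will use the following observation three times:
\begin{itemize}
\item[$(\ast)$] if $M$ is torsion-free and some nonzero map $S\to M$ vanishes on $K$, then $m\geq-\mu_1(M)$.
\end{itemize}
Put $b=\mu_2$ and $c=\mu_3$. Applying $(\ast)$ to $M=(E/L)^{\vee\vee}(-a)$, we get $m\geq a-b>0$. We claim that
\begin{equation}\label{eq:claim}
b-c>m\qquad\text{and}\qquad a+b>2d/3 .
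\end{equation}
Indeed, if $b-c\leq m$, then
\begin{align*}
3a&=(a+b+c)+2(a-b)+(b-c)\leq d+3m,\\
3(a+b)&=2(a+b+c)+(a-b)+2(b-c)\leq2d+3m .
\end{align*}
If $a+b\leq2d/3$, then $a\leq d/3+m/2$. In both situations Lemma \ref{lem:line}(2) gives $\sigma\leq d^2/3$. This proves \eqref{eq:claim}.

In particular $b>c$. So the Harder--Narasimhan filtration has a term $G\supset L$ of rank two, and $c_1(E/G)<d/3$. It remains to show that $G$ is invariant.

The map $S\to(E/G)^{\vee\vee}(-a)$ induced by $\theta_L$ vanishes on $K$. Since $a-c>m$, it is zero by $(\ast)$. Thus $\nabla$ sends $L$ into $G$, and $\theta_G$ factors through $S\otimes G/L$. This gives a map
\[
\theta'\colon S\lra(E/G)^{\vee\vee}(-b).
\]
We check that $\theta'$ vanishes on $K$. We work at the generic point, where twists can be ignored. Let $s$ generate $L$, and take $u\in K$ and $v\in S\setminus K$. Then $\nabla_vs$ generates $G/L$, while $\nabla_us\in L$. By flatness,
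\[
\nabla_u\nabla_vs=\nabla_v\nabla_us+\nabla_{[u,v]}s\in G ,
\]
so $\theta'(u)=0$. Since $b-c>m$, we conclude from $(\ast)$ that $\theta'=0$. Hence $G$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $q=1$, item (2) holds trivially, with the foliation $\pn$. All other cases follow from Theorem \ref{thm:invariant} and Lemma \ref{lem:invariant}.
\end{proof}

\begin{corollary}\label{cor:codim2}
Let $\sF$ be a degree-$d$ codimension-two foliation on $\pn$ with $\gamma(\sF)>\frac23d^2$. Then $\sF$ is contained in a codimension-one foliation of degree less than $2d/3$, or it leaves invariant a hypersurface of degree less than $d/3+1$.
\end{corollary}

\begin{proof}
If the first alternative fails, we are in case (1) of Lemma \ref{lem:invariant}, with $j=2$ and $k<d/3$. Then $D$ is the kernel of a $1$-form $\eta$ with coprime coefficients of degree $k$, and $f=\rad\cont\eta\neq0$. The form $\alpha=(d+3)\eta/f$ from the proof of that lemma is closed. So its polar hypersurface $\{f=0\}$ is invariant under $D$, and hence under $S$.
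\end{proof}

\subsection{Optimality}
The lower bounds in Theorem \ref{thm:B} come from Fuchsian systems with Zariski dense monodromy.

\begin{proposition}\label{prop:examples}
Let $q,m\geq1$, and let $e_0,\dots,e_q\geq0$ be integers with $|e_i-e_{i+1}|\leq m$. Then there is a primitive foliation of codimension $q$ on $\PP^{3q+4}$ with
\[
d=\sum e_i+m+2\qquad\text{and}\qquad\sigma(E)=\sum e_i^2-(m+1)^2-1 .
\]
\end{proposition}

\begin{proof}
Let $\Lambda={\rm diag}(1,2,\dots,2^q)$. Let $J$ be the matrix with $J_{ij}=1$ if $|i-j|=1$, and $J_{ij}=0$ otherwise. For a small and very general $\epsilon\in\CC$, consider the system
\begin{equation}\label{eq:system}
(t^{m+1}-1)\,Y'=\epsilon\,(J+t^m\Lambda)\,Y ,\qquad Y\in\CC^{q+1}.
\end{equation}
Its projectivization is a foliation by curves $\sH$ on $\CC\times\PP^q$.

\smallskip
\emph{The monodromy is Zariski dense in ${\rm PGL}_{q+1}$.} Let $\epsilon B_0,\dots,\epsilon B_m$ be the residues of \eqref{eq:system} at the roots of unity. The $B_l$ do not depend on $\epsilon$, and their span contains $J$ and $\Lambda$. The elementary matrices occurring in $J$ are eigenvectors of ${\rm ad}\,\Lambda$ with distinct eigenvalues, so the $B_l$ generate the Lie algebra $\mathfrak{pgl}_{q+1}$.

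For small $\epsilon$, the monodromy along a simple loop around the $l$-th root has the form $M_l=\exp(2\pi i\epsilon B_l+O(\epsilon^2))$, and it is conjugate to $\exp(2\pi i\epsilon B_l)$. For very general $\epsilon$, no integral combination of the eigenvalues of $\epsilon B_l$ is a nonzero integer. The Zariski closure of the group generated by $M_l$ then contains $\exp(\CC\log M_l)$. Finally, the $\log M_l$ generate $\mathfrak{pgl}_{q+1}$ for small $\epsilon\neq0$, because generation is an open condition.

\smallskip
\emph{The foliation and its Chern classes.} Take coordinates $x_0,x_1,z_{ij}$ on $V$, where $0\leq i\leq q$ and $1\leq j\leq3$. Put $w_i=e_i+1$ and $F_i=z_{i1}^{w_i}+z_{i2}^{w_i}+z_{i3}^{w_i}$. The rational map
\[
\psi=\left(x_1/x_0,\ [F_0/x_0^{w_0}:\dots:F_q/x_0^{w_q}]\right)\colon\PP^{3q+4}\dashrightarrow\CC\times\PP^q
\]
is dominant with irreducible general fiber. We set $\sF=\psi^*\sH$.

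The map $\phi=(x_0,x_1,F_0,\dots,F_q)\colon V\to\CC^{q+3}$ is flat, and it is a submersion outside codimension three. Use coordinates $(x,y)$ on $\CC^{q+3}$. The cone over $\sF$ is the pull-back by $\phi$ of the foliation spanned by
\begin{align*}
v_1&=x_0\partial_{x_0}+x_1\partial_{x_1}+\sum w_iy_i\partial_{y_i},\qquad v_2=\sum y_i\partial_{y_i},\\
v_3&=(x_1^{m+1}-x_0^{m+1})\partial_{x_1}+\epsilon\sum_i\Big(2^ix_1^my_i+\sum_{|i-j|=1}x_0^{m+w_i-w_j}y_j\Big)\partial_{y_i}.
\end{align*}
These polynomial vector fields are independent outside codimension two. This is clear where $y\neq0$ and $x_0(x_1^{m+1}-x_0^{m+1})\neq0$. Along $x_1^{m+1}=x_0^{m+1}$, the field $v_3$ is a nonscalar linear field in $y$. Along $x_0=0$, so is $v_3-x_1^mv_1$, whose diagonal entries are $(2^i\epsilon-w_i)x_1^m$.

The cokernel of the map defined by $v_1,v_2,v_3$ is therefore torsion-free. Outside codimension three, we get an exact sequence
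\[
0\lra\OO^{2}\oplus\OO(-m)\lra\OO(1)^{2}\oplus\bigoplus_i\OO(w_i)\lra\nF\lra0 .
\]
Together with Lemma \ref{lem:lift}, it gives the stated values of $d$ and $\sigma(E)$.

\smallskip
\emph{Primitivity.} Let $\sG$ contain $\sF$, with $r<\dim\sG<n$. The fibers of $\psi$ are tangent to $\sG$, so $\sG$ is the pull-back of a foliation containing $\sH$, see \cite[Lemma 6.7]{AD}. The latter cuts out on a general $\{t\}\times\PP^q$ a foliation of dimension between $1$ and $q-1$. This foliation is invariant under the monodromy, hence under ${\rm PGL}_{q+1}$. That is impossible, since the stabilizer of a point acts irreducibly on its tangent space.

Now let $\xi$ be a rational $q$-form defining $\sH$, and suppose that $d\psi^*\xi=\alpha\wedge\psi^*\xi$ for a closed rational $1$-form $\alpha$. Contracting with vectors tangent to the fibers of $\psi$, we see that $\alpha$ vanishes on them. Being closed, $\alpha=\psi^*\alpha'$ for a closed rational $1$-form $\alpha'$. The local forms $\exp(-\int\alpha')\,\xi$ are closed, hence invariant under the holonomy of $\sH$. On a general $\{t\}\times\PP^q$, they are the flat sections of a monodromy-invariant rational connection on the canonical bundle. As this bundle has nonzero degree, the connection has poles. So the monodromy preserves a hypersurface of $\PP^q$, a contradiction.
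\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:A} gives $\beta_1\leq\frac34$, and $\beta_q\leq\frac23$ for $q\geq2$. For the lower bounds, recall that $\gamma(\sF)=\frac12(d^2+\sigma(E))$. In Proposition \ref{prop:examples}, take $m=1$ and $e_0=\dots=e_q\to\infty$. Then $\sigma(E)/d^2\to\frac1{q+1}$, which gives $\beta_1=\frac34$ and $\beta_2=\frac23$. For $q\geq3$, take
\[
(e_0,\dots,e_q)=(3m,2m,m,0,\dots,0).
\]
Then $d=7m+2$ and $\sigma(E)=13m^2-2m-2$, so $\gamma(\sF)/d^2\to\frac{31}{49}$ as $m\to\infty$. Finally, $\frac{31}{49}>\frac58\geq\frac{q+2}{2q+2}$ for $q\geq3$.
\end{proof}

\subsection{Extremal foliations and the singular scheme}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The sheaves $E$ and $S^\vee$ have degree $d$ and are generically generated by global sections. By Lemma \ref{lem:slopes} and \eqref{eq:sigma}, $|2\gamma(\sF)-d^2|\leq d^2$. This is the first assertion.

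If $d=0$, then $d\omega$ is constant and decomposable, and (1) and (2) are clear. So assume $d\geq1$ for these items. Note that a saturated subsheaf of degree zero of $V\otimes\OO$ has constant Pl\"ucker coordinates. It is thus of the form $W\otimes\OO$ for a subspace $W\subset V$.

(1) The hypothesis says that $\sigma(E)=d^2$ or $\sigma(E)>(d-1)^2+1\geq d^2/2$. Then $k=0$ in Lemma \ref{lem:slopes}, so $E$ has a torsion-free quotient of rank $q$ and degree zero. Hence $S\subset W\otimes\OO$ for some $W=\{x_1=\dots=x_q=0\}$. It follows that $d\omega=dx_1\wedge\dots\wedge dx_q\wedge\xi$, where $\xi$ is a polynomial $1$-form involving only the remaining differentials. As $d\omega$ is closed, the Poincar\'e lemma with parameters $x_1,\dots,x_q$ gives
\[
d\omega=dx_1\wedge\dots\wedge dx_q\wedge dF
\]
with $F$ homogeneous of degree $d+1$. Now contract with $\rad$.

(2) In the same way, $k=0$ for $S^\vee$. So $S$ has a saturated subsheaf of rank $r-1$ and degree zero, which equals $W\otimes\OO$ for some $W$. Then the fibers of the projection $\pn\dashrightarrow\PP(V/W)=\PP^{q+1}$ are tangent to $\sF$, and $\sF$ is a pull-back by it.

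(3) For $q=1$ the first inequality is an equality, because $\nF=\sI_Z(d+2)$. Assume that $q\geq2$. Let $P\subset\pn$ be a general linear subspace of dimension $q+1$, so that $Z\cap P$ is finite of length $\deg Z$. For a linear vector field $v\in\End(V)$, let $Z_v\subset P$ be the zero scheme of the coefficients of $v\cont d\omega$. Then $Z_\rad=Z\cap P$. By upper semicontinuity, $Z_v$ is finite of length at most $\deg Z$ for general $v$.

On $P\setminus Z$, the sheaf $E$ is a subbundle of $\extp^qV^\vee\otimes\OO(d)$, and $Z_v$ is the zero scheme of the section of $E(1)$ induced by $v$. Let $\widetilde P\to P$ be a resolution of the rational map to the Grassmannian defined by $E$, which is an isomorphism over $P\setminus Z$. Let $\widetilde E$ be the pull-back of the universal quotient bundle, and let $H$ be the pull-back of the hyperplane class. The bundle $\widetilde E(H)$ is generated by $\End(V)$. So a general $v$ has $c_{q+1}(\widetilde E(H))$ distinct zeros on $\widetilde P$, none of them over $Z$. Hence
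\[
\deg Z\geq c_{q+1}(\widetilde E(H))=\sum_{i=0}^{q+1}c_i(\widetilde E)H^{q+1-i}.
\]
All the terms are nonnegative, since $\widetilde E$ is globally generated. A general plane in $P$ misses $Z$, so the first three terms are $1$, $d$ and $c_2(E)=d^2-\gamma(\sF)$.
\end{proof}

\begin{remark}
The threshold in Theorem \ref{thm:C}(1) is optimal for all $q\geq1$ and $r,d\geq2$. Take coordinates $x_1,\dots,x_{q-1},z_1,\dots,z_{r+2}$, and consider the rational foliation given by the $x_i$, $\sum z_j^2$ and $\sum jz_j^d$. The Jacobian matrix drops rank in codimension at least $r+1\geq3$. Outside this locus, $E\cong\OO^{q-1}\oplus\OO(1)\oplus\OO(d-1)$. Thus $\gamma(\sF)=d^2-d+1$. Since $h^0(E^\vee)=q-1$, the foliation is not of type $(1,\dots,1,d+1)$.
\end{remark}

\subsection{Irreducible components}

\begin{lemma}\label{lem:semicont}
Let $\mathcal D\subset\Fol_q(n,d)$ be an irreducible subvariety, and let $\sF_0\in\mathcal D$. Then $\gamma(\sF)\geq\gamma(\sF_0)$ for a general $\sF\in\mathcal D$.
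\end{lemma}

\begin{proof}
By generic flatness, $\gamma$ is constant on a dense open subset of $\mathcal D$. So it suffices to treat a family $\omega_t$ over a smooth pointed curve $(T,0)$. Let $\mathcal E$ be the image of $v\mapsto v\cont d\omega_t$ on $\pn\times T$. It is flat over $T$, and its general fiber is the sheaf $E_t$ of $\omega_t$. Its fiber over $0$ surjects onto $E_0$. The kernel has rank zero and degree zero, so it is supported in codimension at least two. Hence $\sigma(E_t)\geq\sigma(E_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\sG\in\mathcal C$ lie on no other component. Let $\omega_\sG$ be its homogeneous form, let $S_\sG$ and $E_\sG$ be the sheaves in \eqref{eq:main-seq}, and put $\eta_0=d\omega_\sG$. Note that $\rk S_\sG=n-q+1\geq3$.

Let $F$ be a general homogeneous polynomial of degree $d-k+1$. The differentials of such polynomials generate $V^\vee\otimes\OO(d-k)$. So, away from $\sing(\sG)$, the map $dF\colon S_\sG\to\OO(d-k)$ vanishes in codimension at least three. Write its image as $\sI(d-k)$. The length of $\OO/\sI$ along each codimension-two component of $\sing(\sG)$ is bounded independently of $d$. Indeed, by semicontinuity it is at most the length obtained from $F=\ell^{d-k+1}$ with $\ell$ a general linear form, and that length is finite and does not depend on $d$.

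The form $\eta_0\wedge dF$ is closed and decomposable. Its contraction with $\rad$ is nonzero wherever $\omega_\sG\neq0$ and $dF|_{S_\sG}\neq0$. So this contraction defines a foliation $\sF_0\in\Fol_q(n,d)$, whose sheaf $E_0$ fits in an exact sequence
\begin{equation}\label{eq:E0}
0\lra\sI(d-k)\lra E_0\lra E_\sG\lra0 .
\end{equation}
Thus $\sigma(E_0)\geq(d-k)^2-C$ for an integer $C$ depending only on $\sG$. Since $\CC$ is uncountable, a single $C$ works for a Zariski dense set of $\sG\in\mathcal C$. Fix $d>2k+2$ so large that
\[
(d-k)^2-C>(d-k-1)^2+(k+1)^2 .
\]
The right-hand side is at least $d^2/2$.

Let $\mathcal D$ be an irreducible component through $\sF_0$, and let $\sF\in\mathcal D$ be general. By Lemma \ref{lem:semicont}, Lemma \ref{lem:slopes} and Theorem \ref{thm:invariant}(1), its sheaf $E$ has an invariant maximal destabilizing subsheaf $L$ of rank one, with $c_1(E/L)\leq k$.

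For any member of $\mathcal D$, consider the $q$-forms $\eta$ on $V$ that have coefficients of degree $k$ and are annihilated by $S$. The sheaf $S$ is generically spanned by the contractions of the $r$-vector dual to $d\omega$ with constant $(r-1)$-forms. So these $\eta$ are the solutions of a linear system whose coefficients are linear in $\omega$. The space of solutions is
\[
H^0\big((\extp^qE)^\vee(k)\big)=H^0\big(E^{\vee\vee}(k-d)\big).
\]
It is nonzero for a general member of $\mathcal D$, hence for all. For $\sF_0$ it is spanned by $\eta_0$, by \eqref{eq:E0} and because $\mu_1(E_\sG)\leq k<d-k$. So it is one-dimensional on a neighborhood of $\sF_0$ in $\mathcal D$, where we get a morphism $\sF\mapsto[\eta]$.

For a general $\sF$, one-dimensionality forces $c_1(E/L)=k$. Then $\eta$ defines the involutive sheaf $D(1)$ of Lemma \ref{lem:invariant}, and $\rad\cont\eta$ defines a codimension-$(q-1)$ foliation containing $\sF$. At $\sF_0$, the form $\rad\cont\eta$ is a nonzero multiple of $\omega_\sG$. So, near $\sF_0$, it has no zeros in codimension one. We obtain a rational map $\mathcal D\dashrightarrow\Fol_{q-1}(n,k)$ that is defined at $\sF_0$ and sends it to $\sG$. Its image lies in $\mathcal C$, by the choice of $\sG$.

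This rational map depends only on $\mathcal D$. There are finitely many components $\mathcal D$, and $\sG$ ranges over a Zariski dense subset of $\mathcal C$. Hence one of these maps is dominant.
\end{proof}

\end{document}
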